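\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bz}{\mathbf z}
\newcommand{\rb}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle\!\langle#1,#2\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Upscaling of dislocation pile-ups\\ on randomly spaced slip planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

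\begin{abstract}
Rigorous derivations of the back stress in stacked dislocation pile-ups have assumed that the slip planes are equidistant and that the dislocations form perfect walls, which makes the problem one-dimensional. We remove both assumptions. We study edge dislocations of one sign between two barriers, on stationary ergodic slip planes, with the unregularized two-dimensional interaction.

When the mean density is large or of order one, the energy $\Gamma$-converges almost surely to a deterministic local functional of the density. For large density the limit is quadratic, and its coefficient is the third moment of the slip-plane spacing divided by twelve. In that regime we also prove that the glide dynamics, started from well-prepared data, converges to a porous medium equation as long as the limit solution is regular.
\end{abstract}

\noindent\textbf{Key words:} Plasticity; Edge dislocations; Stochastic homogenization; $\Gamma$-convergence; Gradient flows

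\section{Introduction}

When a metal grain is sheared, dislocations glide along their slip planes and pile up at the grain boundary. The pile-up resists further slip by a \emph{back stress}. Mean-field theory misses this effect, because a density of edge dislocations that varies only in the glide direction generates no stress at all \cite{RPGK}. The back stress is due to the local arrangement of the dislocations. Continuum models account for it by closure assumptions, and different assumptions lead to incompatible laws \cite{GCZ,EBG}.

Geers, Peerlings, Peletier and Scardia \cite{GPPS} avoided closure assumptions by placing the dislocations in vertical walls on equidistant slip planes. They found five scaling regimes. In the third and the fourth, the limit is a local energy which produces a back stress. Van Meurs, Muntean and Peletier \cite{MMP} extended this classification to finite domains. Later work treats the dynamics of walls \cite{MM} and walls of both signs \cite{vM}.

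Zaiser and Groma \cite{ZG} objected that these conclusions depend on exact periodicity: on randomly spaced planes, walls interact at long range and cease to have low energy. One then has to give up the walls and work in two dimensions. This is the problem that \cite[Section 1.3]{MMP} singles out as the ultimate goal. The existing two-dimensional limits, such as \cite{GLP,MPS,GMPS,NS}, resolve the mean-field interaction and the energy of the dislocation cores, and the back stress of a pile-up is invisible on their scale. We therefore ask:

\begin{center}
Does a local back stress survive when the slip planes are random and no walls are imposed?
\end{center}

We show that it does. The model is described in Section \ref{s:set}. Theorems \ref{t:stat} and \ref{t:dyn} in Section \ref{s:up} treat its energy and its dynamics.

\subsection{Setting of the microscopic energy}\label{s:set}

The gaps between slip planes form a stationary ergodic sequence $(g_k)_{k\in\mathbb Z}$ of positive random variables. Writing $\langle\cdot\rangle$ for expectation, we assume
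\begin{equation}\label{e:mom}
\langle g\rangle=1,\qquad \langle g^3\rangle<\infty,\qquad \langle(\log g)^2\rangle<\infty .
\end{equation}
The first condition fixes the unit of length. The planes lie at heights $Y=\{y_k\}$, where $y_0=0$ and $y_{k+1}=y_k+g_k$. Poisson distributed planes satisfy \eqref{e:mom}.

We take $M$ consecutive planes and repeat them with period $H=y_M$, so that we work on the cylinder $\R\times\T$ with $\T=\R/H\mathbb Z$. A \emph{configuration} $\bz$ consists of $N$ points $z_i=(x_i,y_{k(i)})$, with $x_i$ between two barriers at $0$ and $L$. The number $n_k$ of points on plane $k$ is part of the configuration. The energy is
\begin{gather}
\cE(\bz)=\sum_{i\ne j}G(z_i-z_j)+\frac N{4\pi}\log\frac H{2\pi},\label{e:E}\\
G(x,y)=\frac1{8\pi}\Big(\frac{\hat x\sinh\hat x}{\cosh\hat x-\cos\hat y}-\log(2\cosh\hat x-2\cos\hat y)\Big),\qquad (\hat x,\hat y)=\frac{2\pi}H(x,y).\notag
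\end{gather}
Here $G$ is the periodic version of the edge dislocation potential $\frac1{4\pi}(-\log|z|+x^2/|z|^2)$. The constant in \eqref{e:E} is the interaction of each dislocation with its own periodic images. We have
\[
G(x,0)=\frac1{4\pi}V\Big(\frac{\pi x}H\Big),\qquad V(r)=r\coth r-\log|2\sinh r|,
\]
and $V$ is positive and decreasing on $(0,\infty)$. For walls on equidistant planes, $\cE/M$ is the interaction energy of \cite{MMP} with $K=1/(2\pi)$ and $h=1$, up to a constant per wall.

\subsection{Upscaling}\label{s:up}

We let $N\to\infty$, with $M$ and $L$ depending on $N$ in such a way that
\begin{equation}\label{e:asp}
M\to\infty,\qquad M/L\ \text{ is bounded}.
\end{equation}
The mean density, the rescaled positions, the empirical measure and the rescaled energy are
\[
\rb=\frac N{LH},\qquad s_i=\frac{x_i}L,\qquad \mu_N=\frac1N\sum_i\delta_{s_i},\qquad E_N=\frac{\cE}{\rb^2LH}.
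\]
The aspect ratio $\alpha_n$ of \cite{MMP} corresponds to $\pi/\rb$. Thus $\rb\to\infty$ is the third regime, which we call \emph{dense}, and $\rb\to\rho_*\in(0,\infty)$ is the fourth, which we call \emph{critical}.

We say that $E_N$ $\Gamma$-converges to $E$ if, for every $\mu\in\mathcal P([0,1])$, all sequences of configurations with $\mu_N\rightharpoonup\mu$ narrowly satisfy $\liminf E_N\ge E(\mu)$, and one of them satisfies $\limsup E_N\le E(\mu)$. Set
\[
\ell^2=\frac{\langle g^3\rangle}{12},\qquad \ell_M^2=\frac1{12H}\sum_{k=0}^{M-1}g_k^3 .
\]

\begin{thm}[Convergence of the energy]\label{t:stat}
Assume \eqref{e:mom} and \eqref{e:asp}. The following hold almost surely. In both cases $E(\mu)=\infty$ unless $\mu$ has a density $\rho\in L^2(0,1)$.
\begin{enumerate}
\item[(i)] If $\rb\to\infty$, then $E_N$ $\Gamma$-converges to $E(\mu)=\ell^2\int_0^1\rho^2$.
\item[(ii)] Suppose that $g_k\ge g_*$ for a constant $g_*>0$. There is a convex function $W:[0,\infty)\to\R$, depending only on the law of $(g_k)$, such that for $\rb\to\rho_*\in(0,\infty)$ the energy $E_N$ $\Gamma$-converges to $E(\mu)=\rho_*^{-2}\int_0^1W(\rho_*\rho)$. Moreover, $W(0)=0$ and
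\begin{equation}\label{e:W}
\ell^2c^2-Cc\log(2+c)\le W(c)\le\ell^2c^2+C\qquad\text{for all }c\ge0.
\end{equation}
\end{enumerate}
\end{thm}

For the dynamics we use the linear drag law, with a continuous applied load $\sigma(t)$. Each dislocation stays on its plane and moves according to
\begin{equation}\label{e:ode}
\dot s_i=-N\partial_{s_i}E_N-\sigma(t)+R_i,\qquad s_i\in[0,1].
\end{equation}
The reaction $R_i$ of the barriers is nonnegative if $s_i=0$, nonpositive if $s_i=1$, and zero otherwise. The limit equation is
\begin{equation}\label{e:pde}
\partial_t\rho=\partial_s\big(\rho\,(2\ell^2\partial_s\rho+\sigma)\big)\quad\text{on }(0,1),\qquad\text{with zero flux at }s=0,1.
\end{equation}
We call a family of probability densities $\rho(t)$ a \emph{regular solution} on $[0,T]$ if $\rho=p_+$, where $p\in C^1([0,T]\times[0,1])$ satisfies $\sup_t\|p(t)\|_{C^3}<\infty$, the velocity $v=-2\ell^2\partial_sp-\sigma$ vanishes at $s=0,1$, and
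\begin{equation}\label{e:reg}
|\partial_tp+v\,\partial_sp+p_+\partial_sv|\le Cp_- .
\end{equation}
Such a $\rho$ is a Lipschitz solution of \eqref{e:pde}, and it is transported by the flow $X_t$ of $v$. Put
\[
\cF_N(t)=E_N(\bz(t))-2\ell^2\!\int p\,d\mu_N(t)+\ell^2\!\int_0^1\rho^2,\qquad
\eps_N=L^{-1/4}+\frac{\log\rb}{\rb}+|\ell_M^2-\ell^2| .
\]

\begin{thm}[Convergence of the dynamics]\label{t:dyn}
Assume \eqref{e:mom}, \eqref{e:asp} and $\rb\to\infty$. The following holds almost surely. Let $\rho$ be a regular solution on $[0,T]$, and let the initial data be well prepared:
\[
\mu_N(0)\rightharpoonup\rho(0),\qquad E_N(\bz(0))\to\ell^2\int_0^1\rho(0)^2 .
\]
Then, for large $N$, \eqref{e:ode} has a unique solution on $[0,T]$, and
\begin{multline}\label{e:rate}
\sup_{t\le T}\Big(|\cF_N(t)|+\frac1N\sum_i|s_i(t)-X_t(s_i(0))|^2\Big)+\int_0^T\frac1N\sum_i|\dot s_i-v(t,s_i)|^2\,dt\\
\le C\big(|\cF_N(0)|+\eps_N\big)\longrightarrow0 .
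\end{multline}
In particular, $\mu_N(t)\rightharpoonup\rho(t)$ and $E_N(\bz(t))\to\ell^2\int_0^1\rho(t)^2$ for every $t\le T$.
\end{thm}

\subsection{Discussion}

\begin{itemize}
\item By \eqref{e:rate}, the internal forces on the individual dislocations converge in mean square to $-2\ell^2\partial_s\rho$. In physical units, with shear modulus $\mathsf G$, Poisson ratio $\upsilon$, Burgers vector of length $\mathsf b$ and number density $\varrho$, the back stress is
\[
\tau_{\rm back}=-\frac{\mathsf G\,\mathsf b}{1-\upsilon}\,\frac{\langle g^3\rangle}{6\langle g\rangle}\,\partial_x\varrho .
\]
This has the form proposed in \cite{EBG}, with the internal length now determined. Poisson distributed planes give six times the back stress of equidistant ones.

\item The third moment has a mechanical meaning. A dislocation density is a lattice curvature \cite{Nye}, and the layer between two slip planes resists curvature like a plate, with stiffness proportional to $g_k^3$.

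\item The load term $\sigma\int s\,d\mu$ is continuous and $\mathcal P([0,1])$ is compact, so minimizers of the loaded energy accumulate at minimizers of the limit. In the dense regime they converge to the profile $(c-\sigma s)_+/(2\ell^2)$, and they are well prepared. In the critical regime, \eqref{e:W} shows that $W'(0)>-\infty$. Hence the energy $\rho\log\rho$ associated with the model of \cite{GCZ} does not describe these ground states.

\item Regular solutions exist for all time for a large class of data. Suppose that $\sigma\ge0$ is constant, and that $\rho(0)$ is smooth, satisfies the compatibility conditions, and exceeds $\sigma(1-s)/(2\ell^2)$. Then $\rho$ stays between two positive affine steady states, so \eqref{e:pde} is uniformly parabolic and $p=\rho$ is smooth \cite[Ch.~V]{LSU}. The definition also admits a free boundary away from the barriers, provided that $\rho$ is smooth up to it with nonzero slope. One then extends $\rho$ by negative values.

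\item There is no conflict with \cite{ZG}. In the dense regime, configurations of low energy screen the disorder by populating each plane in proportion to the adjacent gaps (Proposition \ref{p:occ}), which walls cannot do. Since glide conserves the $n_k$, this property is part of being well prepared. Proposition \ref{p:fix} describes what happens when other numbers $n_k$ are imposed, in the case of fixed $M$.
\end{itemize}

We do not treat dislocations of both signs, pile-ups that are no wider than the slip-plane spacing, or the dilute regime $\rb\to0$. The dynamics in the critical regime also remains open.

Our methods build on the theory of Coulomb gases. From there we take the smearing of charges and the idea of screening \cite{SS,RS}, subadditive cell problems (\cite{AS}, and \cite{DM} in stochastic homogenization), and the modulated energy with its stress-energy identity \cite{D,S}. The present kernel differs from the Coulomb kernel in that its symbol $\zeta_2^2/|\zeta|^4$ vanishes on a line. For this reason we smear with a signed mollifier, we compare with an explicit bending stress instead of a mean field, and we screen in cells whose height is of the order of the square of their width.

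Section \ref{s:pre} collects the tools. Theorem \ref{t:stat} is proved in Section \ref{s:stat}, and Theorem \ref{t:dyn} in Section \ref{s:dyn}. Section \ref{s:fur} concerns the numbers $n_k$. Two estimates are deferred to the Appendix.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}

\begin{itemize}
\item On the cylinder, plane indices are taken modulo $M$. We set $h_k=\frac12(g_{k-1}+g_k)$ and $d_k=\min\{g_{k-1},g_k\}$.
\item We write $m=\sum_i\delta_{z_i}$. Objects on the cylinder are identified with periodic objects in the plane, and $\zeta=(\zeta_1,\zeta_2)$ is the Fourier variable.
\item For a function $\phi$ on $\R^2$ we set $\phi_r=r^{-2}\phi(\cdot/r)$.
\item $\E\Phi=\langle\int_0^{g_0}\Phi(Y-y)\,dy\rangle$ is the expectation for the translation invariant version of $Y$, which is ergodic. We apply Birkhoff's theorem to countably many observables of $(g_k)$ and of $Y$, and we fix a realization for which all of these averages converge.
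\item Constants $C$ may depend on the law of the gaps, on the bound in \eqref{e:asp}, and on an upper bound for $E_N$. Estimates are asserted for sufficiently large $N$.
\end{itemize}

\subsection{Stress fields}

In the Fourier representation on $\R\times\T$ we have $\hat G=\zeta_2^2/|\zeta|^4$ for $\zeta_2\neq0$, and $G$ has zero mean in $y$. This follows from the series $4\pi G=\sum_{j\ge1}j^{-1}(1+j|\hat x|)e^{-j|\hat x|}\cos j\hat y$. In particular, $\Delta^2G=-\partial_y^2\delta$. We write $\|f\|_*^2=\langle f,G*f\rangle$.

A symmetric matrix field $S\in L^2$, on the cylinder or on the plane, is said to \emph{carry} $f$ if $\dv\dv S=-\partial_yf$, that is,
\begin{equation}\label{e:car}
\int S:\nabla^2\Phi=\langle f,\partial_y\Phi\rangle\qquad\text{for all test functions }\Phi .
\end{equation}
On the cylinder this implies $\|f\|_*\le\|S\|_2$. We use three examples.
\begin{itemize}
\item A function of $x$ alone is carried by $0$.
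\item The divergence of a vector field $J$ is carried by $-\operatorname{sym}(J\otimes e_2)$, whose norm is at most $|J|$.
\item Let $f$ be smooth with compact support in the cylinder. Its Airy function $\chi$ is the exponentially decaying solution of $\Delta^2\chi=-\partial_yf$ with zero mean in $y$. Then $\nabla^2\chi$ carries $f$, and $\|\nabla^2\chi\|_2=\|f\|_*$ and $\partial_y\chi=G*f$.
\end{itemize}

\subsection{Splitting of the energy}

Let $\vartheta$ be a smooth radial probability density supported in $B_{1/2}$, with $\hat\vartheta\ge0$. Put $\eta=2\vartheta-\vartheta*\vartheta$. Then $\|\eta\|_1\le3$ and $\hat\eta=1-(1-\hat\vartheta)^2\in[0,1]$. By Newton's theorem, $\delta-\vartheta=\Delta q$ with $q$ supported in $B_{1/2}$. Hence $\Psi=q*q$ is supported in $B_1$, and
\begin{equation}\label{e:Psi}
\delta-\eta_r=\Delta^2\Psi^r,\qquad G-G*\eta_r=-\partial_y^2\Psi^r,\qquad\text{where }\Psi^r=r^2\Psi(\cdot/r).
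\end{equation}
By elliptic regularity, $\Psi-\frac1{8\pi}|z|^2\log|z|$ is smooth. Therefore
\[
u(x)=-\partial_y^2(\Psi+\eta*\Psi)(x,0)
\]
is supported in $[-2,2]$, and $u+\frac1{4\pi}\log|x|$ is smooth.

Choose a radius $r_k\le d_k/4$ for each plane, and write $r_i=r_{k(i)}$. Let $i\sim j$ mean that $k(i)=k(j)$ and $|x_i-x_j|\le2r_i$. Let $\cN$ be the number of ordered pairs with $i\sim j$, including those with $i=j$. Define
\[
f=f_\bz=\sum_i\eta_{r_i}(\cdot-z_i),\qquad P(\bz)=\sum_{i\sim j,\ i\ne j}u\Big(\frac{x_i-x_j}{r_i}\Big)+C_0\,\#\bz,
\]
with $C_0$ from Lemma \ref{l:sup}.

\begin{lem}[Splitting]\label{l:split}
There are universal constants $c>0$ and $C_1$ such that
\[
\cE(\bz)=\|f\|_*^2+P(\bz)-\sum_i\Big(C_1+\frac1{4\pi}\log\frac1{r_i}\Big),\qquad P(\bz)\ge c\,\cN .
\]
\end{lem}

\begin{proof}
By \eqref{e:Psi}, $G-G*\eta_r*\eta_{r'}=-\partial_y^2(\Psi^r+\eta_r*\Psi^{r'})$ is supported in $B_{r+r'}$. So smearing does not change the interaction of points on different planes. For points on one plane it subtracts $u((x_i-x_j)/r_i)$. The diagonal terms of $\|f\|_*^2$ are
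\[
G*\eta_r*\eta_r(0)=\lim_{x\to0}\big(G(x,0)-u(x/r)\big)=\frac1{4\pi}\log\frac H{2\pi r}+\text{const}.
\]
This proves the identity. The inequality is Lemma \ref{l:sup}, applied to each plane.
\end{proof}

\subsection{From line densities to configurations}

\begin{lem}[Sampling]\label{l:samp}
Let $\bz$ be a configuration, possibly empty, and let $0<t\le H$. Let $\nu=\sum_k\nu_k\otimes\delta_{y_k}$, where the $\nu_k\in L^2(0,L)$ are nonnegative and have integer masses with sum $N'$. Then there is a configuration $\bz'$ with $\int\nu_k$ points on plane $k$, such that the number of them in $[0,x]$ differs from $\int_0^x\nu_k$ by at most $1$, and
\[
\cE(\bz\cup\bz')\le\cE(\bz)+2\langle m,G*\nu\rangle+\|\nu\|_*^2+\frac{N'}{4\pi}\log t+\frac{CML}t .
\]
\end{lem}

\begin{proof}
Consider one plane. Let $n=\int\nu_k$, and let $X:(0,n)\to[0,L]$ be the quantile function of $\nu_k$. Place points at $X(j-U_k)$ for $j=1,\dots,n$, where the $U_k$ are independent and uniform on $(0,1)$. Their counting measure $m_k$ has mean $\nu_k$. Moreover $m_k-\nu_k=e'$, with $|e|\le1$ and $e$ supported in $[0,L]$.

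It suffices to prove the inequality for the mean of $\cE(\bz\cup\bz')$. The interactions with $\bz$, and those between different planes, have exactly the means that appear on the right. Within a plane, write $G(x,0)=G_1(x)+G_2(x)$ with $G_1(x)=V(\pi x/t)/(4\pi)$. Since $V$ is positive and decreasing, the mean of $\sum_{i\ne j}G_1(x_i-x_j)$ is
\[
2\sum_{j=1}^{n-1}\int_0^{n-j}G_1\big(X(\tau+j)-X(\tau)\big)\,d\tau\le2\iint_{\tau<\tau'}G_1\big(X(\tau')-X(\tau)\big)=\langle\nu_k,G_1*\nu_k\rangle .
\]
The function $V+\log|\cdot|$ is smooth and has an integrable second derivative. Hence $G_2$ is smooth, $G_2(0)=\frac1{4\pi}\log(H/t)$ and $\|G_2''\|_1\le C/t$. It follows that
\[
\sum_{i\ne j}G_2(x_i-x_j)+\frac n{4\pi}\log\frac H{2\pi}\le\langle m_k,G_2*m_k\rangle+\frac n{4\pi}\log t .
\]
The mean of $\langle m_k,G_2*m_k\rangle-\langle\nu_k,G_2*\nu_k\rangle$ equals that of $-\langle e,G_2''*e\rangle$, which is at most $CL/t$. Now sum over the planes.
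\end{proof}

\section{Proof of Theorem \ref{t:stat}}\label{s:stat}

\subsection{The liminf inequality in the dense regime}

Define $b(y)=\frac12(y-y_k)(y_{k+1}-y)$ for $y\in[y_k,y_{k+1}]$. On $\T$ we have
\begin{equation}\label{e:b}
1+b''=\sum_kh_k\delta_{y_k},\qquad \frac1H\int_\T b=\frac1H\int_\T(b')^2=\ell_M^2 .
\end{equation}
Let $\ip S{S'}=(LH)^{-1}\int S:S'$, with norm $\tn\cdot$. For $\phi\in L^2(0,1)$, extended by zero, define the bending stress
\[
T_\phi=-\phi(x/L)\,b'(y)\,e_2\otimes e_2,\qquad\text{so that}\quad\tn{T_\phi}^2=\ell_M^2\int_0^1\phi^2 .
\]

\begin{lem}[Distance to a bending stress]\label{l:mod}
Let $\rb\ge2$ and $r_k=\frac14\min\{d_k,1/\rb\}$, and suppose that $E_N(\bz)$ is bounded above. Let $\chi$ be the Airy function of $f_\bz$, and put $S=\nabla^2\chi/\rb$ and $P_N=P(\bz)/(\rb^2LH)$. Then for every Lipschitz function $\phi$ on $[0,1]$,
\begin{align}
E_N&=\tn S^2+P_N+O(\log\rb/\rb),\label{e:m1}\\
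\ip S{T_\phi}&=\ell^2\int\phi\,d\mu_N+O(\eps_N),\label{e:m2}\\
E_N-2\ell^2\int\phi\,d\mu_N+\ell^2\int_0^1\phi^2&=\tn{S-T_\phi}^2+P_N+O(\eps_N).\label{e:m3}
\end{align}
The constants depend on $\phi$ only through $\|\phi\|_{W^{1,\infty}}$.
\end{lem}

\begin{proof}
\emph{Step 1: planes with exceptional gaps.} Put $\lambda_k=h_k+|\log d_k|$, and define $\Lambda(y)=\max_k\lambda_ke^{-\dist(y,y_k)}$ on $\T$. Then $|\Lambda'|\le\Lambda$, and $\int_\T\Lambda^2\le\sum_k\lambda_k^2\le CH$ by \eqref{e:mom}. Since $r_i\le1/8$ and $3(e^{1/8}-1)<1/2$, we have $\int\eta_{r_i}(\cdot-z_i)\Lambda\ge\lambda_{k(i)}/2$.

Let $\bar\Lambda$ be the mean of $\Lambda$, and let $B$ be the primitive of $\Lambda-\bar\Lambda$ with zero mean. Take
\begin{equation}\label{e:Phi}
\Phi(x,y)=\phi_0(x/L)B(y),
\end{equation}
where $\phi_0$ is a fixed cut-off function equal to $1$ on $[-1,2]$. Poincar\'e's inequality and $H\le CL$ give $\tn{\nabla^2\Phi}\le C$. By \eqref{e:car},
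\begin{equation}\label{e:lam}
\frac1N\sum_kn_k\lambda_k\le\frac2N\langle f,\Lambda\rangle=2\bar\Lambda+2\ip S{\nabla^2\Phi}\le C(1+\tn S).
\end{equation}
Lemma \ref{l:split} now gives $|E_N-\tn S^2-P_N|\le C(\log\rb+\tn S)/\rb$. Hence $\tn S\le C$, and \eqref{e:m1} follows.

\emph{Step 2: the bending stress.} Let $\delta=L^{-1/2}$. Extend $\phi$ by constants, cut it off at distance of order $\delta$ from $[0,1]$, and mollify at scale $\delta$. This gives $\psi\in C_c^\infty(\R)$ with $|\psi-\phi|\le C\delta$ on $[0,1]$, with $|\psi|+\delta|\psi'|\le C$, and with
\[
\|\psi-\phi1_{[0,1]}\|_2+\delta\|\psi'\|_2+\delta^2\|\psi''\|_2\le C\delta^{1/2}.
\]
By \eqref{e:b} there is a periodic function $A$ with $A'=\ell_M^2-b$ and $|A|\le CH$. Since $\max_kg_k^3\le CH$, we have $H^{-1}\int_\T(A')^2\le\ell_M^2\|b\|_\infty\le CH^{2/3}$. For $\Phi=\psi(x/L)A(y)$ it follows that
\[
\tn{\nabla^2\Phi-T_\phi}\le C\big(\delta^{1/2}+L^{-2/3}\delta^{-1/2}+L^{-1}\delta^{-3/2}\big)\le CL^{-1/4}.
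\]
On $B_{r_i}(z_i)$ we have $0\le b\le h_{k(i)}/\rb$. So \eqref{e:car} and \eqref{e:lam} give
\[
\ip S{\nabla^2\Phi}=\frac1N\big\langle f,\psi(x/L)(\ell_M^2-b)\big\rangle=\ell_M^2\int\phi\,d\mu_N+O(L^{-1/2}+1/\rb).
\]
This proves \eqref{e:m2}. Expanding the square gives \eqref{e:m3}.
\end{proof}

Let $\rb\to\infty$ and $\mu_N\rightharpoonup\mu$. We may assume that $E_N$ is bounded above. Since $\eps_N\to0$, \eqref{e:m3} yields $\liminf E_N\ge\ell^2(2\int\phi\,d\mu-\int\phi^2)$ for all Lipschitz $\phi$. The supremum over $\phi$ is $E(\mu)$.

\subsection{The limsup inequality in the dense regime}

Let $\rho\in L^2(0,1)$ be a probability density. Define $n_k$ by $n_0+\dots+n_k=\lfloor N(h_0+\dots+h_k)/H\rfloor$. By \eqref{e:b}, $\sum_kn_k\delta_{y_k}=\frac NH(1+b'')+j'$ for a periodic step function $j$ with $|j|\le1$. The line densities $\nu_k=n_k\rho(x/L)/L$ therefore satisfy
\[
\nu=\rb\,\rho(x/L)+\partial_y\big[\rho(x/L)(\rb\,b'+j/L)\big].
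\]
The first term is carried by $0$ and the second is a divergence. Lemma \ref{l:samp}, with $\bz$ empty and $t=1$, gives a configuration with
\begin{equation}\label{e:ub}
\frac\cE{LH}\le\Big(\rb\,\ell_M+\frac1L\Big)^2\int_0^1\rho^2+C .
\end{equation}
The distribution functions of $\mu_N$ and $\rho$ differ by at most $M/N\to0$. This completes the proof of (i).

\subsection{The cell problem in the critical regime}

For the rest of this section we assume $g_k\ge g_*$, and we take $r_k=r=g_*/4\le1/4$. By Lemma \ref{l:split},
\begin{equation}\label{e:G}
\cG(\bz):=\|f_\bz\|_*^2+P(\bz)=\cE(\bz)+C_2\,\#\bz
\end{equation}
with $C_2$ depending only on $g_*$. A unit ball meets a bounded number of planes, so the local count $\mathfrak n(z)=m(B_1(z))$ satisfies
\begin{equation}\label{e:L2}
\|f_\bz\|_2^2+\|\mathfrak n\|_2^2\le C\cN\le CP(\bz).
\end{equation}

Our cell problem allows a penalized continuous density in addition to the dislocations. Let $\omega(y)=(1+\dist(y,Y))^2$. By \eqref{e:mom}, $\E\omega<\infty$. For an axis-parallel rectangle $Q\subset\R^2$, a rational $c\ge0$ and an integer $\lambda\geq1$, put
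\[
e_\lambda(c,Q)=\inf\Big\{\int_Q|S|^2+P(\bz)+\lambda\int_Q\nu^2\omega\Big\}.
\]
The infimum is over triples $(\bz,\nu,S)$ such that
\begin{itemize}
\item $\bz$ is a finite subset of $Q\cap(\R\times Y)$ at distance more than $1$ from $\partial Q$;
\item $\nu\ge0$ and $S$ are square integrable and vanish outside $Q$;
\item $S$ carries $f_\bz+\nu-c1_Q$ in $\R^2$.
\end{itemize}
The \emph{trivial triple} $(\emptyset,c1_Q,0)$ shows that $0\le e_\lambda\le\lambda c^2\int_Q\omega$. Triples in disjoint rectangles can be added, so $e_\lambda$ is subadditive in $Q$. A small displacement of the planes changes $f_\bz$ by the divergence of a small field supported in $Q$. Hence $e_\lambda$ is upper semicontinuous in $Y$, and so it is measurable. Define
\[
w_\lambda(c)=\inf_Q\frac{\E\,e_\lambda(c,Q)}{|Q|},
\]
where $Q$ ranges over rectangles with integer sides.

\begin{lem}[Large cells]\label{l:erg}
$\E\big|e_\lambda(c,Q)/|Q|-w_\lambda(c)\big|\to0$ as both integer sides of $Q$ tend to infinity.
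\end{lem}

\begin{proof}
Let $Q=[0,R]\times[0,T]$ and fix $Q_0=[0,R_0]\times[0,T_0]$. Tile $Q$ by translates of $Q_0$, use the trivial triple in the remainder, and average over the vertical offset of the tiling. This gives
\begin{equation}\label{e:tile}
\frac{e_\lambda(c,Q)}{|Q|}\le\frac1T\int_0^T\frac{e_\lambda(c,Q_0+(0,y))}{|Q_0|}\,dy+\frac{\lambda c^2}T\Big(\frac{R_0}R\int_0^T\omega+\int_0^{T_0}\omega+\int_{T-T_0}^T\omega\Big).
\end{equation}
By the ergodic theorem, the right-hand side tends to $\E e_\lambda(c,Q_0)/|Q_0|$, almost surely and in $L^1$. Since $Q_0$ is arbitrary, the positive part of $e_\lambda/|Q|-w_\lambda$ tends to $0$ in $L^1$. The mean of $e_\lambda/|Q|-w_\lambda$ is nonnegative, so the negative part does too.
\end{proof}

Let $W_\lambda(c)$ be the infimum of $\sum t_jw_\lambda(c_j)$ over finite convex combinations $c=\sum t_jc_j$ of rationals $c_j\ge0$. It is convex and satisfies $0\le W_\lambda(c)\le C\lambda c^2$, so it is continuous on $[0,\infty)$. Define
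\[
\overline W=\sup_\lambda W_\lambda,\qquad W(c)=\overline W(c)-C_2c .
\]
By \eqref{e:G}, we have to show that $\cG/(LH)$ $\Gamma$-converges to $\int_0^1\overline W(\rho_*\rho)$. In Sections \ref{s:li} and \ref{s:ls}, constants may also depend on $\rho_*$.

\subsection{The liminf inequality in the critical regime}\label{s:li}

Let $\mu_N\rightharpoonup\mu$. Passing to a subsequence, we may assume that $\cG(\bz)/(LH)\to\gamma<\infty$. Write $f=f_\bz$ and $S=\nabla^2\chi$. By \eqref{e:L2},
\[
\|S\|_2^2+\|f\|_2^2+\|\mathfrak n\|_2^2\le CLH .
\]
We will cut $\bz$ into admissible triples. Fix $\lambda$ and a small $\eps$ with $1/\eps\in\mathbb N$, and put $K=\eps^{-6}$. The constants $C$ below do not depend on $\eps$, on $\lambda$, or on the scale $a$.

\emph{Step 1: choice of the scale.} Let $\beta(z)=\exp(-\sqrt{1+|z|^2})$. For dyadic $a\ge2$, put $F=f*\eta_a$ and $\tilde F=f*\beta_a$. Since $|\nabla\beta|\le\beta$, we have $\eta_r*\beta_a\ge\beta_a/2$. Therefore
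\begin{equation}\label{e:FF}
|F(z)|\le Ca^{-2}m(B_{2a}(z))\le C\tilde F(z).
\end{equation}
Plancherel's theorem and the identity $|\zeta_2||\hat f|=|\zeta|^2|\hat S|$ give
\begin{equation}\label{e:sq}
\sum_a\big(a^2\|\partial_xF\|_2^2+a^4\|\partial_yF\|_2^2+a^6\|\partial_x\partial_yF\|_2^2\big)\le C(\|f\|_2^2+\|S\|_2^2)\le CLH,
\end{equation}
because $\sum_a|a\zeta|^{2j}|\hat\eta(a\zeta)|^2\le C$ for $j=1,2,3$. The same bound holds for $\tilde F$. On a rectangle $Q$ with sides $R$ and $T$, the fundamental theorem of calculus in each variable gives
\[
|Q|(\osc_QF)^2\le C\int_Q\big(R^2|\partial_xF|^2+T^2|\partial_yF|^2+R^2T^2|\partial_x\partial_yF|^2\big).
\]
Consequently, among any $K^4\eps^{-4}$ consecutive dyadic scales there is one for which
\begin{equation}\label{e:osc}
\sum_Q|Q|\big((\osc_QF)^2+(\osc_Q\tilde F)^2\big)\le C\eps^4LH
\end{equation}
for every family of disjoint $Ka\times Ka^2$ rectangles in the cylinder.

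Let $\xi(Q)=\sum_c\big(w_\lambda(c)-e_\lambda(c,Q)/|Q|\big)_+$, where $c$ runs over the multiples of $\eps$ in $[0,\eps^{-2}]$. By Lemma \ref{l:erg}, we can start the range of scales so high that $\E\xi(Q)\le\eps$ for all these rectangles. The range does not depend on $N$, so along a subsequence $a$ is fixed.

\emph{Step 2: choice of the grid.} Consider a grid of $Ka\times Ka^2$ rectangles. We call those contained in $[0,L]\times[0,H]$ \emph{cells}. A point is \emph{marginal} if it lies within $2\eps^4Ka$ of a vertical grid line or within $2\eps^4Ka^2$ of a horizontal one. Let $\Sigma$ be the $2$-neighbourhood in the cylinder of the marginal points of $[0,L]\times[0,H]$.

If the offset of the grid is chosen uniformly at random, any given point lies in $\Sigma$ with probability at most $C\eps^4$. By the ergodic theorem and Markov's inequality, there is an offset with
\begin{equation}\label{e:off}
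\int_\Sigma(\mathfrak n^2+\omega)\le C\eps^4LH,\qquad\sum_{\text{cells}}|Q|\,\xi(Q)\le C\eps LH .
\end{equation}
Call a cell \emph{good} if $\osc_QF\le\eps$ and $\sup_Q\tilde F\le1/\eps$. By \eqref{e:osc} and $\|\tilde F\|_2^2\le CLH$, the good cells cover $[0,L]\times[0,H]$ up to an area $C\eps^2LH$. By the Cauchy--Schwarz inequality and the bound on $\|\mathfrak n\|_2$, they contain all but $C\eps LH$ of the dislocations.

\emph{Step 3: cutting.} Choose a smooth function $\theta=\theta_1(x)\theta_2(y)$ on the cylinder, with values in $[0,1]$, as follows. It vanishes in the rows that are not contained in $\R\times[0,H]$, and within distance $\eps^4Ka=a/\eps^2$ of the grid lines. It equals $1$ at the non-marginal points of the cells. Its derivatives satisfy
\begin{equation}\label{e:th}
a|\theta_1'|+a^2|\theta_1''|+a^2|\theta_2'|\le C\eps^2 .
\end{equation}
Put $f^\theta=(\theta m)*\eta_r$ and $\cK=-\nabla^2\partial_y\Psi^a$. The kernel $\cK$ is supported in $B_a$ and bounded by $C/|z|$. By \eqref{e:Psi},
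\begin{equation}\label{e:Kf}
\cK*f^\theta\quad\text{carries}\quad f^\theta-f^\theta*\eta_a .
\end{equation}
Both fields vanish near the grid lines, so \eqref{e:Kf} also holds for their restrictions to a single cell. We have $\|f^\theta-\theta f\|_2\le C\eps^2a^{-1}\|\mathfrak n\|_2$ and $\|\cK\|_1\le Ca$. Together with Lemma \ref{l:cut}, this gives
\begin{equation}\label{e:cut}
\|\cK*f^\theta\|_2\le\|S\|_2+C\eps^2\sqrt{LH}.
\end{equation}

\emph{Step 4: the triples.} Let $Q$ be a good cell, and let $\bz_Q$ consist of the points of $\bz\cap Q$ at which $\theta=1$. Let $\nu_1=\sum\theta(z_i)\vartheta_r(\cdot-z_i)\ge0$, where the sum is over the other points of $\bz\cap Q$. The function $\vartheta_r-\eta_r$ is the divergence of a bounded field supported in $B_r$. Hence
\[
f_{\bz_Q}+\nu_1=f^\theta1_Q+\dv J,\qquad\text{with}\quad\nu_1+|J|\le C\,\mathfrak n\,1_{\Sigma\cap Q}.
\]
Note also that $\omega\le4$ on the support of $\nu_1$.

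Let $c_Q\ge0$ be the smallest multiple of $\eps$ for which $\nu_2=(c_Q-f^\theta*\eta_a)1_Q$ is nonnegative. By \eqref{e:FF} and \eqref{e:th},
\[
|f^\theta*\eta_a-\theta F|\le C\eps^2\tilde F\le C\eps\qquad\text{on }Q .
\]
Since $\int_Qf^\theta*\eta_a=\int_Q\theta\,dm\ge0$, this implies $\sup_QF\ge-C\eps$. Using $\osc_QF\le\eps$, we obtain on $Q$
\begin{equation}\label{e:cQ}
c_Q\le F+C\eps\le C/\eps,\qquad \nu_2\le C\eps+C\eps^{-1}1_\Sigma .
\end{equation}
By \eqref{e:Kf}, the triple
\[
\big(\bz_Q,\ \nu_1+\nu_2,\ (\cK*f^\theta)1_Q-\operatorname{sym}(J\otimes e_2)\big)
\]
is admissible for $e_\lambda(c_Q,Q)$.

We now sum over the good cells. By \eqref{e:off} and \eqref{e:cQ}, the integrals of $(\nu_1+\nu_2)^2\omega$ add up to at most $C\eps^2LH$, and those of $|J|^2$ to at most $C\eps^4LH$. To compare the pair energies, note that the discarded points have $P\ge0$ and that $u\ge-C$. A discarded point that interacts with a retained one is marginal. So the number of such pairs is at most $C\int_\Sigma\mathfrak n^2$, and $\sum_QP(\bz_Q)\le P(\bz)+C\eps^4LH$. With \eqref{e:cut} and the second bound in \eqref{e:off}, we conclude that
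\begin{equation}\label{e:sum}
\sum_{Q\text{ good}}|Q|\,W_\lambda(c_Q)\le\cG(\bz)+C(\eps+\lambda\eps^2)LH .
\end{equation}

\emph{Step 5: passing to the limit.} Let $c(x,y)$ equal $c_Q$ on each good cell and $0$ elsewhere. Put $c_N(s)=H^{-1}\int_0^Hc(Ls,y)\,dy$. By \eqref{e:cQ}, $\|c_N\|_{L^2(0,1)}\le C$. By \eqref{e:sum} and Jensen's inequality,
\[
\int_0^1W_\lambda(c_N)\le\gamma+C(\eps+\lambda\eps^2)+o(1).
\]
Since $c_Q|Q|=\int_Q\theta\,dm+\int_Q\nu_2$, we have $\sum_{Q\text{ good}}\big|c_Q|Q|-m(Q)\big|\le C\eps LH$. The cells have width $o(L)$. So, by Step 2, $c_N$ lies within $C\eps+o(1)$ of $\rho_*\mu$ in the dual norm of $W^{1,\infty}(0,1)$.

Take weak limits in $L^2(0,1)$, first as $N\to\infty$ and then as $\eps\to0$. It follows that $\mu$ has a density $\rho\in L^2$. By convexity, $\int_0^1W_\lambda(\rho_*\rho)\le\gamma$. Since $W_\lambda$ increases with $\lambda$, monotone convergence gives $\int_0^1\overline W(\rho_*\rho)\le\gamma$.

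\subsection{The limsup inequality in the critical regime}\label{s:ls}

Let $\rho\in L^2$ be a probability density with $\gamma=\int_0^1\overline W(\rho_*\rho)<\infty$. Constants may now depend on $\gamma$. Fix a large $\lambda$ and put $\eps=\lambda^{-1/2}$. Average $\rho_*\rho$ over short intervals, and subdivide these according to the definition of $W_\lambda$. This produces a step function $c\ge0$ with rational values, within $\eps$ of $\rho_*\rho$ in the dual norm of $W^{1,\infty}$, such that
\[
\int_0^1c=\rho_*,\qquad\int_0^1w_\lambda(c)\le\gamma+\eps .
\]

\emph{Step 1: tiling.} For each interval $I$ on which $c$ is constant, choose a subinterval $I'$ of length $(1-\eps)|I|$. In $LI'\times[0,H]$ take an almost optimal triple with density $c|_I$. Add these triples and regard the sum $(\bz,\nu,S)$ as living on the cylinder. The backgrounds add up to a function of $x$ alone, so $S$ carries $f_\bz+\nu$. By the almost sure convergence of the right-hand side of \eqref{e:tile},
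\begin{equation}\label{e:til}
\|f_\bz+\nu\|_*^2+P(\bz)+\lambda\int\nu^2\omega\le(\gamma+2\eps)LH .
\end{equation}
Testing \eqref{e:car} with $\Phi=y$ shows that every admissible triple satisfies $\#\bz+\int\nu=c|Q|$. Thus the total mass is $(1-\eps+o(1))N$. We raise it to exactly $N$ by adding a constant $\eps\rho_*+o(1)$ to $\nu$ on $[0,L]\times\T$. This leaves $\|f_\bz+\nu\|_*$ unchanged, and we still have $\int\nu^2\omega\le C\eps^2LH$.

\emph{Step 2: moving $\nu$ to the planes.} Move $\nu$ vertically to the nearest plane. Let $\nu_k(x)$ be the resulting line densities, and put $\tilde\nu=\sum_k\nu_k\otimes\delta_{y_k}$. Then $\tilde\nu-\nu=\partial_yJ$, where $|J(x,y)|$ is the integral of $\nu(x,\cdot)$ between $y$ and the midpoint of the gap containing $y$. Hardy's inequality $\int_0^\infty(\int_t^\infty\phi)^2dt\le4\int_0^\infty t^2\phi^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:har}
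\|\tilde\nu-\nu\|_*^2+\sum_k\int\nu_k^2\le6\int\nu^2\omega\le C\eps^2LH .
\end{equation}
Next, add to each $\nu_k$ a constant of modulus at most $1/L$ so that the partial sums of the masses are rounded down to integers. The total mass $N'=N-\#\bz$ is unchanged. The $\nu_k$ stay positive, since they were at least $g_*\eps\rho_*/2$. The change in $\tilde\nu$ is the $y$-derivative of a function bounded by $1/L$, so the bound $C\eps^2LH$ in \eqref{e:har} persists.

\emph{Step 3: sampling.} By \eqref{e:Psi}, the kernel $G-G*\eta_r$ couples only points on the same plane, and its restriction to that plane is square integrable. Hence
\[
|\langle m-f_\bz,G*\tilde\nu\rangle|\le C\cN^{1/2}\Big(\sum_k\int\nu_k^2\Big)^{1/2}\le C\eps LH .
\]
Apply Lemma \ref{l:samp} to $\bz$ and $\tilde\nu$ with $t=1/\eps$. Since $N'\le C\eps LH$, we obtain from \eqref{e:G}, \eqref{e:til} and \eqref{e:har} that
\[
\cG(\bz\cup\bz')\le\|f_\bz+\tilde\nu\|_*^2+P(\bz)+C\eps|\log\eps|LH\le\big(\gamma+C\eps|\log\eps|\big)LH .
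\]
The configuration $\bz\cup\bz'$ has $N$ points. We may take all intervals $I$ shorter than $\eps$. Then the mass identity in Step 1 shows that the empirical measure is within $C\eps+o(1)$ of $\rho$. A diagonal sequence with $\eps\to0$ is a recovery sequence.

\subsection{The bounds on $W$}

Take $\rho\equiv1$ and $\rho_*=c$. The liminf inequality and \eqref{e:ub} give $W(c)\le\ell^2c^2+C$. In particular, $W$ is finite. For $c\ge3$, a recovery sequence has $E_N\le C$ uniformly in $c$. Applying \eqref{e:m3} to it with $\phi\equiv1$ gives $W(c)/c^2\ge\ell^2-C\log c/c$. For $c\le3$ we use $W(c)\ge-C_2c$. This proves \eqref{e:W} and completes the proof of Theorem \ref{t:stat}. \qed

\section{Proof of Theorem \ref{t:dyn}}\label{s:dyn}

We return to the notation of Lemma \ref{l:mod}. The main step is to show that a configuration close to a bending stress exerts the pressure $\ell^2\rho^2$.

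\begin{lem}[Pressure]\label{l:vir}
Under the assumptions of Lemma \ref{l:mod}, let $v\in C^2([0,1])$ and let $\rho$ be Lipschitz. Then
\[
\Big|\sum_iv(s_i)\partial_{s_i}E_N+2\ell^2\int v'\rho\,d\mu_N-\ell^2\int_0^1v'\rho^2\Big|\le C\big(\tn{S-T_\rho}^2+P_N+\eps_N\big),
\]
where $C$ depends on $\|v\|_{C^2}$ and $\|\rho\|_{W^{1,\infty}}$.
\end{lem}

\begin{proof}
Extend $v$ to a function in $C_c^2(\R)$, and put $w(x)=Lv(x/L)$. We apply the derivative $D=\sum_iw(x_i)\partial_{x_i}=\sum_iv(s_i)\partial_{s_i}$ to the identity in Lemma \ref{l:split}. The radii depend only on the planes, so the last sum there is constant. Since $|xu'(x)|\le C$, we have $|DP|\le C\cN$. Next,
\[
D\|f\|_*^2=2\sum_iw(x_i)\int\eta_{r_i}(\cdot-z_i)\chi_{xy}=2\int wf\chi_{xy}+O\big(\cN^{1/2}\|\chi_{xy}\|_2\big).
\]
For the error term, note that the functions $r_i|\eta_{r_i}(\cdot-z_i)|$ have a fixed $L^2$ norm and overlap only if $i\sim j$. Taking $\Phi=w\chi_x$ in \eqref{e:car} and integrating by parts in $x$, we find
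\[
2\int wf\chi_{xy}=2\int\nabla^2\chi:\nabla^2(w\chi_x)=\int w'\big(3\chi_{xx}^2+2\chi_{xy}^2-\chi_{yy}^2\big)+2\int w''\chi_x\chi_{xx}.
\]
Since $\chi$ has zero mean in $y$, we have $\|\chi_x\|_2\le H\|\chi_{xy}\|_2$. Also $H|w''|\le CH/L\le C$. Dividing by $\rb^2LH$, we arrive at
\[
DE_N=-\frac1{LH}\int w'S_{22}^2+O\big(\tn{S_{11}}^2+\tn{S_{12}}^2+P_N\big).
\]
The only nonzero entry of $T_\rho$ is $\tau=(T_\rho)_{22}$, and $S_{22}^2=(S_{22}-\tau)^2+2S_{22}\tau-\tau^2$. Hence
\[
DE_N=-2\ip S{T_{v'\rho}}+\ell_M^2\int_0^1v'\rho^2+O\big(\tn{S-T_\rho}^2+P_N\big).
\]
It remains to apply \eqref{e:m2} with $\phi=v'\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dyn}]
Away from collisions, \eqref{e:ode} is a locally Lipschitz perturbation of the evolution generated by the normal cone of $[0,1]^N$. It therefore has a unique local Lipschitz solution \cite{B}. Almost everywhere in time $R_i\dot s_i=0$, so
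\begin{equation}\label{e:diss}
\frac d{dt}E_N=-\frac1N\sum_i\dot s_i(\dot s_i+\sigma)\le\frac{\sigma^2}4 .
\end{equation}
The kernel $G$ is bounded below and tends to $+\infty$ at the origin. Hence there are no collisions, the solution exists on $[0,T]$, and $E_N\le C$ there. By \eqref{e:m3} with $\phi=\rho(t)$,
\begin{equation}\label{e:F}
\cF_N=\tn{S-T_\rho}^2+P_N+2\ell^2\int p_-\,d\mu_N+O(\eps_N).
\end{equation}

Write $v_i=v(t,s_i)$ and $\mathcal D=\frac1N\sum_i(\dot s_i-v_i)^2$. The continuity equation gives $\frac d{dt}\int\rho^2=-\int\rho^2\partial_sv$. Using this, \eqref{e:diss} and $-2\ell^2\partial_sp=v+\sigma$, we get
\[
\frac{d\cF_N}{dt}+\mathcal D=-\frac1N\sum_iv_i(\dot s_i-v_i)-2\ell^2\int\partial_tp\,d\mu_N-\ell^2\int_0^1\rho^2\partial_sv .
\]
Since $v$ vanishes at the barriers, $v_iR_i=0$. After inserting \eqref{e:ode}, the right-hand side becomes
\[
\sum_iv_i\partial_{s_i}E_N-2\ell^2\int(\partial_tp+v\partial_sp)\,d\mu_N-\ell^2\int_0^1\rho^2\partial_sv .
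\]
By \eqref{e:reg} and Lemma \ref{l:vir}, this is at most
\[
C\Big(\tn{S-T_\rho}^2+P_N+\int p_-\,d\mu_N+\eps_N\Big).
\]
In view of \eqref{e:F}, there is a constant $C'$ such that $\tilde\cF=\cF_N+C'\eps_N$ is nonnegative and satisfies $\frac d{dt}\tilde\cF+\mathcal D\le C\tilde\cF$. Gronwall's lemma gives the bounds on $\cF_N$ and $\int_0^T\mathcal D$ in \eqref{e:rate}. Since $v$ is Lipschitz in $s$, it also gives
\[
|s_i(t)-X_t(s_i(0))|\le C\int_0^T|\dot s_i-v_i|\,dt,
\]
which yields the remaining bound. The data are well prepared, so $\cF_N(0)\to0$. Finally, $\mu_N(t)\rightharpoonup(X_t)_\#\rho(0)=\rho(t)$, and $\cF_N(t)\to0$ then gives convergence of the energy.
\end{proof}

\section{Further results and applications}\label{s:fur}

\subsection{The number of dislocations on each plane}

\begin{prop}[Occupation of the planes]\label{p:occ}
In the setting of Theorem \ref{t:stat}(i), suppose that $\mu_N\rightharpoonup\rho$ and $E_N\to\ell^2\int_0^1\rho^2<\infty$. Then
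\[
\sum_{k=0}^{M-1}\Big|\frac{n_k}N-\frac{h_k}H\Big|\to0 .
\]
\end{prop}

\begin{proof}
Approximating $\rho$ in $L^2$ by Lipschitz functions, we see from \eqref{e:m3} that $\tn{S-T_\rho}\to0$. Fix $d>0$. Let $\Lambda$ be continuous and affine on each gap. Let $\Lambda(y_k)$ be the sign of $n_k/N-h_k/H$ if $d_k\ge d$, and $0$ otherwise. Then $|\Lambda'|\le2/d$ and $\bar\Lambda=\sum_kh_k\Lambda(y_k)/H$.

Define $\Phi$ by \eqref{e:Phi} with this $\Lambda$. Then $\tn{\nabla^2\Phi}$ is bounded. Moreover $\ip{T_\rho}{\nabla^2\Phi}=0$, because $b'$ has zero mean on each gap. Therefore
\[
\sum_{d_k\ge d}\Big|\frac{n_k}N-\frac{h_k}H\Big|=\frac1N\langle f,\partial_y\Phi\rangle+o(1)=\ip{S-T_\rho}{\nabla^2\Phi}+o(1)\to0 .
\]
Both $(n_k/N)$ and $(h_k/H)$ sum to $1$, so the full sum is at most $2\sum_{d_k<d}h_k/H+o(1)$. By the ergodic theorem, this tends to $0$ as $N\to\infty$ and then $d\to0$.
\end{proof}

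\subsection{Prescribed numbers of dislocations}

We finally fix $M\ge2$ and arbitrary gaps $g_0,\dots,g_{M-1}$. We admit only configurations with prescribed numbers $n_k$, where $n_k/N\to a_k>0$. Equal numbers on all planes correspond to $a_k=1/M$. Let $D$ be the primitive of $H\sum_ka_k\delta_{y_k}-1$ on $\T$ with zero mean.

\begin{prop}[Prescribed occupation]\label{p:fix}
As $L\to\infty$ and $\rb\to\infty$, the energy $E_N$ $\Gamma$-converges to
\[
\frac1H\int_\T D^2+\ell_M^2\int_0^1(\rho-1)^2+\mathcal R(\rho)
\]
for $\rho\in L^2$, and to $\infty$ otherwise. Here
\[
\mathcal R(\rho)=\min\Big\{\frac1H\sum_kg_k\int_0^1\psi_k^2\ :\ \int_0^1\psi_k=0,\quad\psi_k-\psi_{k-1}\ge h_k(1-\rho)-Ha_k\ \text{ for all }k\Big\}.
\]
\end{prop}

The term $\mathcal R(\rho)$ vanishes exactly when $\rho\ge1-\min_kHa_k/h_k$. So under moderate loads the equilibrium profile is governed by the same coefficient $\ell_M^2$, whatever the numbers $n_k$ are.

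\begin{proof}
Suppose that the normalized empirical measure of plane $k$ converges to $p_k$, so that $\rho=\sum_ka_kp_k$. Let $w(s,y)$ have zero mean in $y$ and satisfy $\partial_yw=H\sum_ka_kp_k\otimes\delta_{y_k}-\rho$. We first show that the $\Gamma$-limit in the variables $(p_k)$ is $H^{-1}\iint w^2$.

For the limsup inequality, apply Lemma \ref{l:samp} with $\nu_k=n_kp_k(x/L)/L$ and $t=H$, as in the proof of \eqref{e:ub}. For the liminf inequality, note that the proof of \eqref{e:m1} applies for fixed $M$. Use $\tn S^2\ge2\ip S{\nabla^2\Phi}-\tn{\nabla^2\Phi}^2$ with $\Phi(x,y)=\Xi(x/L,y)$ and $\Xi\in C_c^\infty(\R\times\T)$. This gives
\[
\liminf E_N\ge\frac1H\Big(-2\langle w,\Xi_{yy}\rangle-\iint\Xi_{yy}^2\Big).
\]
The supremum over $\Xi$ is $H^{-1}\iint w^2$, which is finite exactly when all $p_k$ belong to $L^2$.

Now $\int_0^1w\,ds=D$. On the $k$th gap, $w=D+(\rho-1)b'+\psi_k$ for a function $\psi_k(s)$ with zero integral, and the three terms are orthogonal. The jump of $w$ at $y_k$ gives
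\[
\psi_k-\psi_{k-1}=Ha_k(p_k-1)+h_k(1-\rho).
\]
So the inequalities in $\mathcal R$ say that $p_k\ge0$. The remaining condition $\sum_kg_k\psi_k=0$ holds automatically at the minimum. Minimizing over $(p_k)$ for given $\rho$ proves the claim.
\end{proof}

\appendix

\section{Technical steps}

\begin{lem}[Stability of the short-range energy]\label{l:sup}
There are $c,C_0>0$ such that, for all distinct $x_1,\dots,x_n\in\R$,
\[
\sum_{i\ne j}u(x_i-x_j)+C_0n\ge c\,\cN,\qquad\text{where }\cN=\#\{(i,j):|x_i-x_j|\le2\}.
\]
\end{lem}

\begin{proof}
The Fourier transform of $u$ is
\[
\hat u(\xi)=\frac1{2\pi}\int_\R\frac{\tau^2\,(1-\hat\eta(\xi,\tau)^2)}{(\xi^2+\tau^2)^2}\,d\tau=\frac{1-\kappa(\xi)}{4|\xi|},
\]
where $0\le\kappa(\xi)\le C/(1+\xi^2)$. It is continuous and strictly positive. For $0<\delta\le1$, the nonnegative function $u_\delta(x)=\frac1{8\pi}\log(1+\delta^2/x^2)$ has transform $(1-e^{-\delta|\xi|})/(4|\xi|)$. The difference $u-u_\delta$ is continuous. Its transform is integrable and equals
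\[
e^{-\delta|\xi|}\hat u(\xi)-\kappa(\xi)\frac{1-e^{-\delta|\xi|}}{4|\xi|}\ \ge\ c\,(1-|\xi|)_+-\frac{C\delta}{1+\xi^2}.
\]
Multiply by $|\sum_je^{i\xi x_j}|^2$ and integrate. With $x_{ij}=x_i-x_j$, this gives
\[
\sum_{i,j}(u-u_\delta)(x_{ij})\ge c\sum_{i,j}\Big(\frac{\sin(x_{ij}/2)}{x_{ij}/2}\Big)^2-C\delta\sum_{i,j}e^{-|x_{ij}|}.
\]
The first sum on the right is at least $c\cN$. The second is at most $C\cN$, as one sees by grouping the points into unit intervals. Fix $\delta$ small, remove the $n$ diagonal terms, and use $u_\delta\ge0$.
\end{proof}

\begin{lem}[Cutting off a stress]\label{l:cut}
Let $S$ carry $f\in L^2(\R\times\T)$. Let $\cK=-\nabla^2\partial_y\Psi^a$, and let $\theta=\theta_1(x)\theta_2(y)$, where $\theta_1$ and $\theta_2$ take values in $[0,1]$ and satisfy \eqref{e:th}. Then
\[
\|\cK*(\theta f)\|_2\le\|S\|_2+C\eps^2(\|S\|_2+\|f\|_2).
\]
\end{lem}

\begin{proof}
Since $\int|z||\cK(z)|\,dz\le Ca^2$, Young's inequality gives
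\[
\|\cK*(\theta f)-\theta_2\,\cK*(\theta_1f)\|_2\le Ca^2\|\theta_2'\|_\infty\|f\|_2\le C\eps^2\|f\|_2 .
\]
Next, $-\partial_y(\theta_1f)=\theta_1\dv\dv S$, so
\[
\cK*(\theta_1f)=\nabla^2\Psi^a*\big(\dv\dv(\theta_1S)-2\dv(S\nabla\theta_1)+S:\nabla^2\theta_1\big).
\]
By \eqref{e:Psi}, the operator $\nabla^2\Psi^a*\dv\dv$ is a Fourier multiplier of norm at most $\sup|1-\hat\eta|\le1$. The first term thus has norm at most $\|S\|_2$. The other two have norm at most $C\eps^2\|S\|_2$, because $\|\nabla^3\Psi^a\|_1\le Ca$ and $\|\nabla^2\Psi^a\|_1\le Ca^2$.
\end{proof}

\end{document}
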